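\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\xhdr}[1]{\paragraph*{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Duplicating Likely Winners Approximates Optimal Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller who runs an efficient auction lets the bidders' values decide who is
served, although her revenue depends on a different quantity. She can make up
some of the difference, without changing the rules, by recruiting more bidders.
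Hartline and Roughgarden showed that when independent, non-identical, regular
bidders compete under a matroid constraint, the VCG auction with a duplicate of
\emph{every} bidder earns half the optimal revenue of the original market. Fu,
Liaw, and Randhawa showed that $k$ duplicates secure a constant fraction when
$k$ identical items are sold, and left open whether this extends to matroids.

We show that it does, and we find the best constant. In every matroid of rank
$r$ there are $r$ bidders whose duplication lets the VCG auction earn half the
optimal revenue. It suffices to duplicate each bidder with the probability that
he wins. For a single item and a single duplicate, this raises the known
guarantee from $0.3817$ to $1/2$. Over all matroids, the constant $1/2$ cannot
be improved by any budget of duplicates that depends only on the rank. We also
determine the exact limiting guarantee of $\alpha r$ duplicates for every
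$\alpha$. We describe the auction as a delegated search, echoing
Kleinberg and Kleinberg's idea of reading the agent's utility as the time axis
of a prophet inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller often has more influence over who attends her auction than over its
rules. A public agency may be required to award licenses to those who value them
most. A platform may be committed to one format across thousands of markets. In
either case the seller cannot set discriminatory reserve prices or favor weak
bidders, as the revenue-optimal auction of \citet{myerson} would have her do.
She can, however, look for additional participants, and it is natural to ask how
many she needs and whom they should resemble.

The difficulty is that an efficient auction pursues an objective that is not the
seller's. The Vickrey--Clarke--Groves (VCG) auction selects the feasible set of
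bidders with the greatest total value, while the seller's expected revenue is
the total \emph{virtual} value of the selected set. When the bidders come from
different populations, the two quantities can rank them very differently.

A substantial literature measures how far extra competition can close this gap.
\citet{bk} proved that for one item and identically distributed regular bidders,
one more bidder closes it entirely. \citet{hr} considered $n$ regular bidders
with different distributions under any matroid constraint. They proved that if
each bidder is joined by a \emph{duplicate}, with an independent value from the
same distribution, then the VCG auction earns at least half the optimal revenue
of the original market. This requires $n$ recruits, even when only a few bidders
can be served.

\citet{flr} asked whether so many are needed. For a single item they showed that
one well-chosen duplicate secures a $0.108$ fraction of the optimum, and
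\citet{fj} later raised this to $0.3817$. For $k$ identical items,
\citet{flr} showed that $k$ duplicates secure some constant fraction. They left
open the extension to general matroids, as well as the right constants.

\xhdr{The Present Work}
We resolve the question for matroids. A number of duplicates equal to the rank
already achieves the factor that Hartline and Roughgarden obtained with $n$, and
for this number of duplicates the factor is best possible.

Our description of the auction echoes the analysis of delegated search by \citet{kk}. There an
agent chooses among random candidates according to his own utility, and a
principal receives a different utility from his choice. Kleinberg and Kleinberg
regard the agent's utility as a clock that runs backward. The agent's favorite
candidate is then the first to arrive, his choice is a stopping rule, and the
principal's loss can be bounded by a prophet inequality. We cast the seller as
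the principal, the VCG auction as her agent, and Myerson's auction as the
prophet. The principal of \citet{kk} protects herself by declaring some
candidates ineligible. Our seller has no such power, and can only add arrivals.
We show that the auction itself then supplies the thresholds that a prophet
inequality needs.

\subsection{Overview of the Model}

There are $n$ bidders with independent values, and the sets of bidders who can
be served together form a matroid of rank $r$. Selling $r$ identical items is
the simplest example. The seller chooses a set $B$ of bidders and recruits one
duplicate for each. As in \citet{hr}, a bidder and his duplicate compete for the
same position, so at most one of them is served. The seller then runs the VCG
auction with no reserve price. We compare her expected revenue, $\VCG(B)$, with
the expected revenue $\OPT$ of the optimal auction for the original $n$ bidders.

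Our guarantees hold for regular distributions and for the larger class of
\emph{quasi-regular} distributions studied by \citet{fj}. Our impossibility
results use only regular distributions and identical items.

\subsection{Overview of Results}

Let $\pi_i$ be the probability that bidder $i$ wins the VCG auction in the
original market. These probabilities sum to $r$. Our main result
(Theorem~\ref{thm:main}) is that a suitably rounded random set $B$ of exactly
$r$ bidders, containing each $i$ with probability $\pi_i$, satisfies
\[
  \E[\VCG(B)] \ge \tfrac12 \OPT .
\]

The rule needs little information. The seller must know how often each bidder
wins, but she needs no knowledge of what anyone bids or pays. For a single item
she can observe one past auction and recruit a duplicate of its winner. In that
case the best earlier guarantees were $0.3817$ for regular bidders and $0.2770$
for quasi-regular bidders, even with full knowledge of the distributions
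\citep{fj}.

\xhdr{Deadlines as thresholds}
Let a clock run down from infinity, and let each bidder arrive when it reaches
his value. The VCG auction accepts each arrival that still fits. Every bidder
therefore has a \emph{deadline}, the moment at which the other arrivals shut him
out. Using these deadlines as thresholds, we bound $\OPT$ by the revenue of the
auction plus a sum of terms $\gamma_i$, where $\gamma_i$ is the expected amount
by which bidder $i$'s virtual value exceeds his deadline.

The main step is to show that bidder $i$ pays at least $(1-\pi_i)\gamma_i$ in
expectation. This would be false for an arbitrary random deadline. It holds
because, in every matroid, deadlines inherit quasi-regularity from the values.
A duplicate of bidder $i$ adds a further $\gamma_i$ to our accounting, so
recruiting him with probability $\pi_i$ makes up exactly the shortfall.

\xhdr{Bounds for other numbers of duplicates}
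The same method determines what every budget is worth when the rank is large.
With $\alpha r$ duplicates, the best fraction of $\OPT$ that can be guaranteed
converges as $r\to\infty$ to
\begin{equation}\label{eq:rho}
  \rho(\alpha)=
  \begin{cases}
    \alpha & \text{if } 0<\alpha\le \frac{3-\sqrt5}{2},\\[1ex]
    \dfrac{2\sqrt\alpha-1}{\alpha+2\sqrt\alpha-1}
       & \text{if } \frac{3-\sqrt5}{2}\le\alpha\le 1,\\[2.5ex]
    \frac12 & \text{if } \alpha\ge1
  \end{cases}
\end{equation}
(Theorem~\ref{thm:budget}). For example, $r/2$ duplicates secure about $0.453$
of the optimum. Since $\rho(\alpha)<\frac12$ for $\alpha<1$, the main result is
asymptotically tight in the number of duplicates as well as in the factor.

These matching upper bounds require growing rank. We do not determine the exact
constant for a fixed rank. For one item and one duplicate it lies between our
$1/2$ and the upper bound of $0.6365$ due to \citet{fj}.

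\subsection{Further Discussion of Related Work on Competition}

For identically distributed bidders, \citet{drs} extended the Bulow--Klemperer
theorem to matroids, and \citet{bfl} recently sharpened it for identical items.
\citet{eden} study how many extra bidders are needed when valuations are
multi-dimensional. These results rely on symmetry among the bidders, so the
question of whom to recruit does not arise in them.

Prophet inequalities were applied to virtual values by \citet{chms} and extended
to matroids by \citet{kw}. Delegation under matroid constraints is studied by
\citet{bd} and \citet{abhm}. In all of these works the designer chooses the
thresholds or the eligible sets.

Several of our tools have earlier sources. Bounding a prophet by a threshold
plus the excesses over it goes back to \citet{sc}. Charging the bidders whom the
efficient auction rejects to the prices it collects appears in \citet{ronen},
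\citet{hr}, and \citet{cms}. The comparison with a triangular revenue curve in
Lemma~\ref{lem:triangle} is standard; see \citet{alaei} and \citet{flr}.
Lemma~\ref{lem:closure} is a form of an inequality from reliability theory
\citep{ms,bes}, and \citet{fj} proved it for order statistics. The rounding in
Lemma~\ref{lem:sampling} is pivotal sampling \citep{dt,srinivasan}, whose
negative dependence is known \citep{djr}. The new steps are the payment bound in
Proposition~\ref{prop:one}, its use in choosing the duplicates, and the exact
tradeoff~\eqref{eq:rho}.

\section{Model and Preliminaries}
\label{sec:prelim}

A \emph{market} consists of a matroid of rank $r\ge1$ on the bidders
$[n]=\{1,\dots,n\}$, together with independent nonnegative values
$v_1,\dots,v_n$ of finite mean. We call the independent sets of the matroid
\emph{feasible}. A loop can never be served, so we assume there are none. We
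write $q_i(t)=\Pr(v_i>t)$. The benchmark $\OPT$ is the largest expected revenue
of a Bayesian incentive compatible, individually rational mechanism.

\subsection{Values and Virtual Values}

For $0<u\le1$ let $p_i(u)=\max\{t:\Pr(v_i\ge t)\ge u\}$. The \emph{revenue
curve} of bidder $i$ is $R_i(u)=u\,p_i(u)$, with $R_i(0)=0$. His distribution
is \emph{regular} if $R_i$ is concave. We need only the following weaker
property.

\begin{defn}[quasi-regularity]
A nonnegative random variable with tail function $q$ is \emph{quasi-regular} if
\begin{equation}\label{eq:qr}
  s\,q(s)\,(1-q(t)) \ \ge\ t\,q(t)\,(1-q(s))
  \qquad\text{for all } 0<s<t,
\end{equation}
that is, if $t\,q(t)/(1-q(t))$ is nonincreasing in $t$.
\end{defn}

Regular distributions are quasi-regular, because $R(u)/(1-u)$ is nondecreasing
for every nonnegative concave $R$; see \citet{fj}. From now on we assume that
every $v_i$ is quasi-regular.

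Write $v_i=p_i(u_i)$ with $u_1,\dots,u_n$ independent and uniform on $(0,1)$.
Let $\bar R_i$ be the least concave majorant of $R_i$. The (ironed)
\emph{virtual value} of bidder $i$ is $\varphi_i=\bar R_i'(u_i)$. The theorem of
\citet{myerson}, in the form given to it by \citet{br}, states that
\begin{equation}\label{eq:myerson}
  \OPT=\E\Big[\max_{J\text{ feasible}}\ \sum_{j\in J}\varphi_j\Big].
\end{equation}
For $w\ge0$ define
\[
  Q_i(w)=\Pr(\varphi_i>w),\qquad
  c_i(w)=\E(\varphi_i-w)^+=\int_w^\infty Q_i(t)\,dt .
\]
The maximum of $\bar R_i(u)-wu$ is $c_i(w)$. Its smallest maximizer is $Q_i(w)$,
and $\bar R_i$ agrees with $R_i$ at that point. Hence
\begin{equation}\label{eq:price}
  p_i(Q_i(w)) = w+\frac{c_i(w)}{Q_i(w)}
  \qquad\text{whenever } Q_i(w)>0 .
\end{equation}
In particular $\varphi_i>w$ implies $v_i>w$, so $\varphi_i^+\le v_i$ almost
surely.

\subsection{Markets with Duplicates}

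Let $v_1',\dots,v_n'$ be an independent copy of the values. Given a set
$B\subseteq[n]$ of duplicated bidders, put
\[
  V_i=\max\{v_i,v_i'\}\ \text{ for } i\in B,
  \qquad V_i=v_i\ \text{ for } i\notin B .
\]
The VCG auction selects a basis $I$ maximizing $\sum_{i\in I}V_i$, breaking ties
by a fixed rule. For each $i\in I$ it serves the one of bidder $i$ and his
duplicate who has value $V_i$. A bidder who is served pays the infimum of the
bids at which he would still be served. We let $\pi_i=\Pr(i\in I)$ when
$B=\emptyset$, so that $\sum_i\pi_i=r$.

Competition between a bidder and his duplicate will be measured by
\[
  m_i(w)=\E\big(\min\{v_i,v_i'\}-w\big)^+=\int_w^\infty q_i(t)^2\,dt .
\]

\section{Analyzing Duplicates Via Prophet Inequalities}
\label{sec:main}

We first describe the auction as a stopping rule and bound the prophet in terms
of its deadlines. This reduces the problem to a question about one bidder, which
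we answer in Section~\ref{sec:one}. In Section~\ref{sec:choose} we choose the
duplicates.

\subsection{The VCG auction as a stopping rule}

Fix $B$. Following \citet{kk}, we let time run downward and say that element $i$
arrives at time $V_i$. The greedy algorithm finds a maximum-weight basis, so the
auction accepts each element that is not spanned by those that arrived before
it.

\begin{defn}[deadlines]
The \emph{deadline} of element $i$ is the number $W_i\ge0$ such that, for every
$t\ge0$,
\[
  W_i>t \quad\Longleftrightarrow\quad i\in\spn\{j\ne i: V_j>t\}.
\]
\end{defn}

Element $i$ is accepted if $V_i>W_i$ and rejected if $V_i<W_i$. The deadline
$W_i$ is a nondecreasing function of $(V_j)_{j\neq i}$. It is therefore
independent of $(v_i,v_i',\varphi_i)$, it depends on $B$ only through
$B\setminus\{i\}$, and it can only increase when $B$ grows. Define
\[
  P(B)=\E\Big[\sum_{i\in I}W_i\Big],\qquad \gamma_i(B)=\E[c_i(W_i)] .
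\]

An accepted element $i\notin B$ pays $W_i$. An accepted element $i\in B$ pays
the larger of $W_i$ and $\min\{v_i,v_i'\}$. Whenever the latter exceeds $W_i$,
element $i$ is accepted. Thus
\begin{equation}\label{eq:revenue}
  \VCG(B)=P(B)+\sum_{i\in B}\E[m_i(W_i)],
  \qquad
  P(B)\ge\sum_{i=1}^n\E\big[W_i\,\one\{V_i>W_i\}\big].
\end{equation}

In this description time and payoff are measured in the same units, and no
element's payoff exceeds its arrival time. This is what allows a deadline to
serve as a threshold.

\begin{lem}\label{lem:prophet}
For every $B\subseteq[n]$, we have $\OPT\le P(B)+\sum_{i=1}^n\gamma_i(B)$.
\end{lem}

\begin{proof}
Fix all the values, and let $J$ be a basis containing a maximizer
in~\eqref{eq:myerson}. By the exchange theorem of \citet{brualdi}, there is a
bijection $b:J\setminus I\to I\setminus J$ such that $I-b(j)+j$ is a basis for
each $j\in J\setminus I$. The element $b(j)$ lies on the unique circuit of
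$I+j$. Every element $k$ of that circuit has $V_k\ge V_j$, since $I$ has maximum
weight. Hence $W_{b(j)}\ge V_j\ge\varphi_j^+$. For $j\in J\cap I$ we use
$\varphi_j^+\le W_j+(\varphi_j-W_j)^+$ instead. Adding these inequalities gives
\[
  \sum_{j\in J}\varphi_j^+\ \le\ \sum_{i\in I}W_i+\sum_{i=1}^n(\varphi_i-W_i)^+ .
\]
Now take expectations, using the independence of $\varphi_i$ and $W_i$.
\end{proof}

\subsection{One bidder facing a random deadline}
\label{sec:one}

To compare $\gamma_i(B)$ with the payment of bidder $i$, we use
quasi-regularity twice: once for his competitors and once for the bidder
himself. These two uses are recorded in the next two lemmas, whose proofs are in
Appendix~\ref{app:lemmas}.

For $\beta\in[0,1]$ let
\[
  \psi_\beta(z)=z+\beta z(1-z).
\]
This function is concave and strictly increasing on $[0,1]$. If bidder $i$ is
duplicated with probability $\beta$, then $V_i$ has tail function
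$\psi_\beta(q_i(t))$.

\begin{lem}\label{lem:closure}
Suppose each bidder $j$ is placed in $B$ independently, with some probability
$\beta_j\in[0,1]$. Then every deadline $W_i$ is quasi-regular. In particular,
this holds for every fixed set $B$.
\end{lem}

For the rest of this subsection we fix a bidder and omit his index. Define
\[
  g(w)=\frac{c(w)+wQ(w)}{c(w)+w}\ \in[0,1],
\]
with the convention that $g(w)=0$ when $c(w)=0$.

\begin{lem}\label{lem:triangle}
For every $w\ge0$,
\[
  q(w)\ge g(w),\qquad m(w)\ge c(w)\,g(w),\qquad
  w\,g(w)=c(w)\,(1-g(w))+wQ(w).
\]
\end{lem}

The first term on the right of the last identity is a product of the excess
$c(w)$ and an upper bound on the probability of losing. When $w$ is random,
these two factors can be negatively correlated. The next lemma shows that the
second term pays for the correlation, provided the deadline is quasi-regular.

\begin{lem}\label{lem:cov}
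Let $W$ be quasi-regular, and let $Y$ be a random variable on the same
probability space whose values lie in an interval of length $L$. Then
\[
  \E[c(W)\,Y]+L\cdot\E[W\,Q(W)]\ \ge\ \E[c(W)]\cdot\E[Y].
\]
\end{lem}

\begin{proof}
Let $\sigma(t)=\Pr(W\le t)$. Inequality~\eqref{eq:qr} for $W$ can be rearranged
as
\[
  s\,(\sigma(t)-\sigma(s))\ \ge\ (t-s)\,\sigma(s)\,(1-\sigma(t)).
\]
Dividing by $t-s$ and letting $t\downarrow s$, we obtain
$s\,\sigma'(s)\ge\sigma(s)(1-\sigma(s))$ for almost every $s$. The singular part
of the law of $W$ is a nonnegative measure, so
\begin{equation}\label{eq:hazard}
  \E[W\,Q(W)]\ \ge\ \int_0^\infty Q(t)\,\sigma(t)\,(1-\sigma(t))\,dt .
\end{equation}

For an event $A$ with $0<\Pr(A)<1$,
\[
  \Cov(\one_A,Y)=\Pr(A)\Pr(A^c)\big(\E[Y\mid A]-\E[Y\mid A^c]\big)
  \ \ge\ -L\Pr(A)\Pr(A^c),
\]
and the resulting bound is trivial for other events. Since
$c(W)=\int_0^\infty Q(t)\one\{W\le t\}\,dt$ and $Q$ is integrable, Fubini's
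theorem gives
\[
  \Cov(c(W),Y)\ \ge\ -L\int_0^\infty Q(t)\,\sigma(t)\,(1-\sigma(t))\,dt .
\]
Together with~\eqref{eq:hazard}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:one}
Let $W$ be quasi-regular, let $\gamma=\E[c(W)]$, and suppose $\E[q(W)]\le\pi$.
Then
\begin{align}
  \E[W\,q(W)] &\ \ge\ (1-\pi)\,\gamma, \label{eq:single}\\
  \E\big[W\,\psi_1(q(W))+2m(W)\big] &\ \ge\ (2-\pi)\,\gamma. \label{eq:double}
\end{align}
\end{prop}

\begin{proof}
Use the identity in Lemma~\ref{lem:triangle}, and then Lemma~\ref{lem:cov} with
$Y=1-g(W)$ and $L=1$. Since $g\le q$, this gives
\begin{equation}\label{eq:wg}
  \E[W g(W)]=\E[c(W)(1-g(W))]+\E[W\,Q(W)]
  \ \ge\ \gamma\,\E[1-g(W)]\ \ge\ (1-\pi)\gamma ,
\end{equation}
which implies~\eqref{eq:single}. Next, with all functions evaluated at $w$,
Lemma~\ref{lem:triangle} yields
\[
  w\,\psi_1(q)+2m\ \ge\ wg+wg(1-g)+2cg\ \ge\ wg+c(1-g)^2+2cg\ \ge\ wg+c .
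\]
Taking expectations and applying~\eqref{eq:wg} proves~\eqref{eq:double}.
\end{proof}

\subsection{Choosing the duplicates}
\label{sec:choose}

Proposition~\ref{prop:one} suggests duplicating bidder $i$ with probability
$\pi_i$. There is one complication. A duplicate of $i$ is worth less when his
competitors are also duplicated, so he should not tend to be chosen together
with them. The following lemma, also proved in Appendix~\ref{app:lemmas},
arranges this for all bidders at once. A set function $G$ is
\emph{nonincreasing} if $G(S)\ge G(T)$ whenever $S\subseteq T$.

\begin{lem}\label{lem:sampling}
Let $\pi_1,\dots,\pi_n\in[0,1]$ have an integer sum $r$. There is a random set
$B\subseteq[n]$ of size exactly $r$ such that, for every $i$, we have
$\Pr(i\in B)=\pi_i$ and
\begin{equation}\label{eq:negdep}
  \E\big[(\one\{i\in B\}-\pi_i)\,G(B\setminus\{i\})\big]\ \ge\ 0
  \qquad\text{for every nonincreasing } G .
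\end{equation}
\end{lem}

We can now prove the main result.

\begin{thm}\label{thm:main}
Consider a market of rank $r$ with independent quasi-regular bidders. Let $B$ be
a random set, independent of the values, that satisfies~\eqref{eq:negdep} for
the VCG winning probabilities $\pi_i$. Then
\[
  \E[\VCG(B)]\ \ge\ \tfrac12\OPT .
\]
In particular, some fixed set $B$ of $r$ bidders has $\VCG(B)\ge\frac12\OPT$.
\end{thm}

\begin{proof}
First fix $B$. By Lemma~\ref{lem:prophet} and~\eqref{eq:revenue},
\begin{align*}
  2\VCG(B)-\OPT
  &\ \ge\ P(B)+2\sum_{i\in B}\E[m_i(W_i)]-\sum_{i=1}^n\gamma_i(B)\\
  &\ \ge\ \sum_{i\notin B}\E[W_i\,q_i(W_i)]
     +\sum_{i\in B}\E\big[W_i\,\psi_1(q_i(W_i))+2m_i(W_i)\big]
     -\sum_{i=1}^n\gamma_i(B).
\end{align*}
Each $W_i$ is quasi-regular by Lemma~\ref{lem:closure}. Duplicates only raise
deadlines, so if $v_i>W_i$ then bidder $i$ also wins in the original market.
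Hence $\E[q_i(W_i)]\le\pi_i$, and Proposition~\ref{prop:one} gives
\begin{equation}\label{eq:master}
  2\VCG(B)-\OPT\ \ge\ \sum_{i=1}^n\big(\one\{i\in B\}-\pi_i\big)\,\gamma_i(B).
\end{equation}
Because $c_i$ is nonincreasing, $\gamma_i(B)$ is a nonincreasing function of
$B\setminus\{i\}$. By~\eqref{eq:negdep}, every term on the right
of~\eqref{eq:master} has nonnegative expectation over $B$. The last assertion of
the theorem follows by taking $B$ from Lemma~\ref{lem:sampling}.
\end{proof}

\begin{cor}\label{cor:single}
In a single-item market, draw one independent sample of each bidder's value and
duplicate the bidder who wins on these samples. The second-price auction among
the resulting $n+1$ bidders has expected revenue at least $\frac12\OPT$.
\end{cor}

\begin{proof}
Here $B=\{i\}$ with probability $\pi_i$. The left side of~\eqref{eq:negdep}
equals $\pi_i\big(G(\emptyset)-\E[G(B\setminus\{i\})]\big)$, which is
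nonnegative.
\end{proof}

The argument also shows that a market with no dominant bidder needs no recruits
to earn a constant fraction of the optimum.

\begin{cor}\label{cor:none}
If $\pi_i\le\pi<1$ for every $i$, then
$\VCG(\emptyset)\ge\frac{1-\pi}{2-\pi}\,\OPT$.
\end{cor}

\begin{proof}
By~\eqref{eq:revenue} and~\eqref{eq:single},
$\VCG(\emptyset)=P(\emptyset)\ge(1-\pi)\sum_i\gamma_i(\emptyset)$. Substitute
this into Lemma~\ref{lem:prophet}.
\end{proof}

\section{Varying the Number of Duplicates}
\label{sec:budget}

Suppose now that the seller can afford $d$ duplicates. Her guarantee in markets
of rank $r$ is
\[
  \Gamma(r,d)=\inf\ \max_{|B|\le d}\ \frac{\VCG(B)}{\OPT},
\]
where the infimum is over all markets of rank $r$ with $\OPT>0$ and any number
of quasi-regular bidders.

\begin{thm}\label{thm:budget}
Let $\rho$ be the function defined in~\eqref{eq:rho}.
\begin{enumerate}
\item For every $\alpha\in(0,1]$, we have
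  $\lim_{r\to\infty}\Gamma(r,\alpha r)=\rho(\alpha)$.
\item For every function $d$ with $r\le d(r)<\infty$, we have
  $\lim_{r\to\infty}\Gamma(r,d(r))=\frac12$.
\end{enumerate}
Both limits are unchanged if the infimum is restricted to markets with $r$
identical items and regular bidders.
\end{thm}

The lower bound in the second part is Theorem~\ref{thm:main}. We prove the lower
bound in the first part here, and both upper bounds in
Appendix~\ref{app:tight}.

\subsection{A variational form of the bound}

Define
\[
  \Phi(\alpha,y)=\frac{1-y+\alpha y^2}{2-y-\alpha y(1-y)} .
\]
We claim that
\begin{equation}\label{eq:variational}
  \rho(\alpha)=\min_{0\le y\le1}\Phi(\alpha,y)\qquad\text{for } 0<\alpha\le1 .
\end{equation}
Indeed, $\Phi/(1-\Phi)=1/(1-\alpha y)-y$. This is convex in $y$, and its
derivative vanishes at $y^*=(1-\sqrt\alpha)/\alpha\ge0$. We have $y^*\le1$
exactly when $\alpha\ge(3-\sqrt5)/2$, and in that case the minimum of
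$\Phi/(1-\Phi)$ is $(2\sqrt\alpha-1)/\alpha$. Otherwise the minimum is at $y=1$,
where $\Phi=\alpha$. This proves~\eqref{eq:variational}. Taking $y=0$ shows that
$\rho(\alpha)\le\frac12$.

\subsection{Duplicating at a fixed point}

With fewer than $r$ duplicates, we need to account for the fact that the
recruits themselves win some of the time. We therefore duplicate each bidder in
proportion to his element's chance of acceptance in the \emph{enlarged} market.

\begin{prop}\label{prop:fixed}
For every market of rank $r$ and every $\alpha\in(0,1]$, there are probabilities
$\beta_1,\dots,\beta_n$ with $\sum_i\beta_i\le\alpha r$ such that the following
holds. If each $i$ is placed in $B$ independently with probability $\beta_i$,
then $\E[\VCG(B)]\ge\rho(\alpha)\,\OPT$.
\end{prop}

\begin{proof}
Throughout this proof, probabilities and expectations include the choice of $B$.
The probability $\Pr(V_i>W_i)$ is a polynomial in $(\beta_1,\dots,\beta_n)$. By
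Brouwer's theorem there is a point of $[0,1]^n$ at which
\begin{equation}\label{eq:fixed}
  \beta_i=\alpha\Pr(V_i>W_i)\qquad\text{for all } i .
\end{equation}
Every element with $V_i>W_i$ is accepted, so $\sum_i\beta_i\le\alpha r$.

Write $\rho=\rho(\alpha)$. The deadline $W_i$ is independent of bidder $i$'s
values and of the event $i\in B$. Averaging Lemma~\ref{lem:prophet}
and~\eqref{eq:revenue} over $B$ therefore gives
\begin{equation}\label{eq:sum}
  \E[\VCG(B)]-\rho\,\OPT\ \ge\
  \sum_{i=1}^n\E\Big[(1-\rho)\,W_i\,\psi_{\beta_i}(q_i(W_i))
      +\beta_i\,m_i(W_i)-\rho\,c_i(W_i)\Big].
\end{equation}
We show that each summand is nonnegative. Fix one, omit its index, and let
\[
  h(z)=(1-\rho)(1-z)\big(1+\beta(1-z)\big)+\beta z .
\]
By Lemma~\ref{lem:triangle}, with all functions evaluated at $w$,
\[
  (1-\rho)\,w\,\psi_\beta(q)+\beta m
  \ \ge\ (1-\rho)\,wg\,\big(1+\beta(1-g)\big)+\beta cg
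  \ \ge\ c\,h(g)+(1-\rho)\,wQ .
\]
Since $\rho\le\frac12$, we have $\beta\le(1-\rho)(1+\beta)$. It follows that for
$z\in[0,1]$,
\[
  (1-\rho)\beta\ \le\ (1-\rho)(1-z+\beta z)\ \le\ h(z)
  \ \le\ (1-z)(1-\rho)(1+\beta)+z\beta\ \le\ (1-\rho)(1+\beta).
\]
Thus $h$ takes its values in an interval of length $1-\rho$. The deadline $W$ is
quasi-regular by Lemma~\ref{lem:closure}, so Lemma~\ref{lem:cov} applies with
$Y=h(g(W))$. It shows that our summand is at least
\[
  \E[c(W)]\cdot\big(\E[h(g(W))]-\rho\big).
\]

It remains to prove that $\E[h(g(W))]\ge\rho$. Let $y\in[0,1]$ solve
$\psi_\beta(y)=\E[\psi_\beta(g(W))]$. By Jensen's inequality, $\E[g(W)]\ge y$.
The identity
\[
  h(z)=(1-\rho)\big(1+\beta-\psi_\beta(z)\big)+\rho\beta z
\]
then gives $\E[h(g(W))]\ge h(y)$. Put $k=1+\beta(1-y)$, so that
$\psi_\beta(y)=ky$. By~\eqref{eq:fixed} and the inequality $q\ge g$,
\[
  \beta=\alpha\,\E[\psi_\beta(q(W))]\ \ge\ \alpha\,\psi_\beta(y)=\alpha ky .
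\]
Writing $\rho=\rho\,(k-\beta(1-y))$, we conclude that
\begin{align*}
  h(y)-\rho
  &= k\big[(1-\rho)(1-y)-\rho\big]+\beta\big[y+\rho(1-y)\big]\\
  &\ge k\Big[\big(1-y+\alpha y^2\big)-\rho\big(2-y-\alpha y(1-y)\big)\Big].
\end{align*}
The last expression is nonnegative by~\eqref{eq:variational}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:budget}, part 1]
We first note that $\VCG(B)\le2\OPT$ for every $B$. To see this,
apply~\eqref{eq:myerson} to the enlarged market. A feasible set there consists
of a feasible set of original bidders and a feasible set of duplicates, and each
part has expected virtual value at most $\OPT$.

Fix $0<\alpha'<\alpha$ and draw $B$ as in Proposition~\ref{prop:fixed}, with
parameter $\alpha'$. The mean of $|B|$ is at most $\alpha'r$ and its variance is
at most $r$. Chebyshev's inequality gives
$\Pr(|B|>\alpha r)\le1/((\alpha-\alpha')^2r)$. Hence
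\[
  \max_{|S|\le\alpha r}\VCG(S)\ \ge\ \E\big[\VCG(B)\,\one\{|B|\le\alpha r\}\big]
  \ \ge\ \Big(\rho(\alpha')-\frac{2}{(\alpha-\alpha')^2\,r}\Big)\OPT .
\]
Let $r\to\infty$, and then let $\alpha'\uparrow\alpha$, using the continuity of
$\rho$.
\end{proof}

\appendix

\section{Proofs of Auxiliary Lemmas}
\label{app:lemmas}

The three lemmas proved here adapt known arguments, whose sources are given in
the introduction. We include full proofs because we need them in these
particular forms.

\subsection{Deadlines are quasi-regular}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Fix $0<s<t$. We first check~\eqref{eq:qr} for $V_j$. Write $\beta=\beta_j$,
$a=q_j(s)$ and $b=q_j(t)$, so that $a\ge b$. We have
$\psi_\beta(z)=z(1+\beta-\beta z)$ and $1-\psi_\beta(z)=(1-z)(1-\beta z)$. The
required inequality is therefore the product of $sa(1-b)\ge tb(1-a)$, which
is~\eqref{eq:qr} for $v_j$, and
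\[
  (1+\beta-\beta a)(1-\beta b)\ \ge\ (1+\beta-\beta b)(1-\beta a).
\]
The two sides of this last inequality are nonnegative and differ by
$\beta^2(a-b)\ge0$.

Next put $\lambda=t/s$, $\ell(z)=1+(\lambda-1)z$, and $T(z)=\lambda z/\ell(z)$.
For any tail function $q$, inequality~\eqref{eq:qr} says that $q(s)\ge T(q(t))$.
Given a nondecreasing Boolean function of $k$ bits, let $H(z_1,\dots,z_k)$ be
the probability that it equals $1$ when the bits are independent with means
$z_1,\dots,z_k$. We claim that
\begin{equation}\label{eq:ms}
  H\big(T(z_1),\dots,T(z_k)\big)\ \ge\ T\big(H(z_1,\dots,z_k)\big).
\end{equation}

For $k=0$ this holds because $T(0)=0$ and $T(1)=1$. For $k\ge1$, write $z=z_k$,
and let $H_0\le H_1$ be the values of $H(z_1,\dots,z_{k-1},\cdot)$ at $0$ and
$1$. By induction, the left side of~\eqref{eq:ms} is at least
$T(H_0)+T(z)\,(T(H_1)-T(H_0))$. This proves the claim if $H_0=H_1$. Otherwise,
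the identity $T(x)-T(x')=\lambda(x-x')/(\ell(x)\ell(x'))$ gives
\[
  \frac{T\big(zH_1+(1-z)H_0\big)-T(H_0)}{T(H_1)-T(H_0)}
  =\frac{z\,\ell(H_1)}{z\,\ell(H_1)+(1-z)\,\ell(H_0)}
  \ \le\ \frac{\lambda z}{\lambda z+1-z}=T(z),
\]
where we used $\ell(H_1)\le\lambda\,\ell(H_0)$. This proves~\eqref{eq:ms}.

The indicator of $W_i>t$ is a nondecreasing Boolean function of the independent
bits $\one\{V_j>t\}$, $j\ne i$, and this function does not depend on $t$. Let
$z_j=\Pr(V_j>t)$. We showed above that $\Pr(V_j>s)\ge T(z_j)$. The monotonicity
of $H$ and~\eqref{eq:ms} now give $\Pr(W_i>s)\ge T(\Pr(W_i>t))$, as required.
\end{proof}

\subsection{Comparison with a triangular revenue curve}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Abbreviate $c=c(w)$, $Q=Q(w)$ and $g=g(w)$. If $c=0$ then $Q=g=0$, and there is
nothing to prove. Assume $c>0$, so that $Q>0$. The identity in the lemma is a
rearrangement of the definition of $g$.

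By~\eqref{eq:price}, the price $p=w+c/Q$ satisfies $\Pr(v\ge p)\ge Q$. If $Q=1$
then $v\ge w+c$ almost surely, so $q(w)=1$ and $m(w)\ge c$. Otherwise let
$K=pQ/(1-Q)$. For $0<s<p$, letting $t\uparrow p$ in~\eqref{eq:qr} gives
$s\,q(s)(1-Q)\ge pQ\,(1-q(s))$. Equivalently,
\[
  q(s)\ \ge\ \frac{K}{s+K},
\]
and this extends to $s=0$ by monotonicity. Since $K/(w+K)=g$, we obtain
$q(w)\ge g$. Since $K/(p+K)=Q$, we also obtain
\[
  m(w)\ \ge\ \int_w^p\frac{K^2}{(s+K)^2}\,ds
  =\frac{K}{w+K}\cdot\frac{K}{p+K}\cdot(p-w)=g\,c . \qedhere
\]
\end{proof}

\subsection{Pivotal sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
We use induction on $n$. When $n=1$ the set is deterministic and the claim is
trivial.

If a random set has the stated properties for $(\pi_i)$, then its complement has
them for $(1-\pi_i)$. To verify~\eqref{eq:negdep} for the complement, apply it
for the original set to the nonincreasing function
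$S\mapsto-G([n]\setminus(S\cup\{i\}))$. So for $n\ge2$ we may assume that
$\pi_1+\pi_2\le1$.

Merge elements $1$ and $2$ into one element $*$ with $\pi_*=\pi_1+\pi_2$, and
let $B^*$ be the random set given by the induction hypothesis. Toss an
independent coin that shows $1$ or $2$ with probabilities proportional to
$\pi_1$ and $\pi_2$ (arbitrary if both are zero). Form $B$ from $B^*$ by
replacing $*$, if it is present, with the element shown. The set $B$ has the
correct size and inclusion probabilities.

For $i\ge3$, inequality~\eqref{eq:negdep} follows from the induction hypothesis
after conditioning on the coin. For $i=1$ it is trivial if $\pi_1=0$, and
otherwise
\begin{align*}
  \E\big[\one\{1\in B\}\,G(B\setminus\{1\})\big]
  &=\frac{\pi_1}{\pi_*}\,\E\big[\one\{*\in B^*\}\,G(B^*\setminus\{*\})\big]\\
  &\ge\pi_1\,\E\big[G(B^*\setminus\{*\})\big]
  \ \ge\ \pi_1\,\E\big[G(B\setminus\{1\})\big].
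\end{align*}
The last step uses $B^*\setminus\{*\}\subseteq B\setminus\{1\}$. The case $i=2$
is symmetric.
\end{proof}

\section{Tightness of Bounds}
\label{app:tight}

Both upper bounds in Theorem~\ref{thm:budget} come from one family of markets.
It contains bidders with a known value, and other bidders who occasionally have
a very large one. The optimal auction collects almost the full revenue of both
groups. In the VCG auction the second group displaces the first without raising
the price.

\begin{prop}\label{prop:tight}
Let $\alpha=\alpha_r>0$ and $y=y_r\in(0,1)$ be sequences such that $y$ is
bounded away from $1$ and $\alpha y(1-y)\le\frac12$. For all large $r$ there is
a market with $r$ identical items and regular bidders in which
\[
  \max_{|B|\le\alpha r}\VCG(B)\ \le\ \big(\Phi(\alpha,y)+o(1)\big)\,\OPT
  \qquad\text{as } r\to\infty .
\]
\end{prop}

\begin{proof}
Assume $r\ge16$, and set
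\[
  \eps=r^{-1/4},\qquad K=\frac{y}{1-y},\qquad
  N=\Big\lfloor\frac{r}{y}\,\big(1-\eps-\alpha y(1-y)\big)\Big\rfloor\ \ge\ 0 .
\]
The market has $r+1$ \emph{steady} bidders, each with value $1$. It also has $N$
\emph{volatile} bidders, each with $\Pr(v>t)=K/(t+K)$ for $0\le t<H$ and with
$v\le H$ always. The constant $H>1$ is chosen below. The two revenue curves are
$u$ and $\min\{Hu,\,K(1-u)\}$, so all bidders are regular.

The seller can offer one item to the volatile bidders in turn at price $H$, and
then sell all remaining items to steady bidders at price $1$. Her expected
revenue is
\[
  r+(H-1)\Big(1-\Big(1-\frac{K}{H+K}\Big)^{N}\Big),
\]
which tends to $r+NK$ as $H\to\infty$. Choose $H$ so large that
$\OPT\ge r+NK-1$. Then
\begin{equation}\label{eq:opt-lb}
  \frac{\OPT}{r}\ \ge\ 1+\frac1{1-y}-\alpha y-o(1).
\end{equation}

Now fix $B$ with $|B|\le\alpha r$, and let $b\le\min\{N,\alpha r\}$ be the
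number of volatile bidders in it. The steady bidders ensure that every deadline
is at least $1$. Hence $m_i(W_i)=0$ for a steady bidder, while for a volatile
bidder
\[
  m_i(W_i)\ \le\ \int_1^\infty\frac{K^2}{(t+K)^2}\,dt=\frac{y^2}{1-y}.
\]

The deadline of every accepted element is the $(r+1)$-st largest of the numbers
$V_i$. For $t\ge1$ let $Z_t$ count the volatile elements with $V_i>t$. Then
\[
  P(B)=r\Big(1+\int_1^\infty\Pr(Z_t\ge r+1)\,dt\Big).
\]
The variable $Z_t$ is a sum of independent indicators. Its mean is at most
$Nz+bz(1-z)$, where $z=K/(t+K)\le y$. This expression is nondecreasing in $z$
because $b\le N$. With $C=2/(1-y)$, which is bounded, we get
\[
  \E Z_t\le Ny+\alpha r\,y(1-y)\le(1-\eps)r
  \qquad\text{and}\qquad
  \E Z_t\le\frac{2NK}{t}\le\frac{Cr}{t}.
\]
The first estimate and Chebyshev's inequality give
$\Pr(Z_t\ge r+1)\le1/(\eps^2r)=r^{-1/2}$. The second estimate and a union bound
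over sets of $r+1$ elements give
\[
  \Pr(Z_t\ge r+1)\ \le\ \frac{(\E Z_t)^{r+1}}{(r+1)!}
  \ \le\ \Big(\frac{eC}{t}\Big)^{r+1}.
\]
Using the first bound for $t\le2eC$ and the second for $t>2eC$, we find that
$P(B)\le r(1+o(1))$, uniformly in $B$ and $H$. By~\eqref{eq:revenue},
\[
  \frac{\VCG(B)}{r}\ \le\ 1+\frac{\alpha y^2}{1-y}+o(1).
\]
Dividing by~\eqref{eq:opt-lb} proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:budget}]
For the first part, apply Proposition~\ref{prop:tight} with the given
$\alpha\le1$ and any fixed $y\in(0,1)$. This shows that
$\limsup_{r}\Gamma(r,\alpha r)\le\Phi(\alpha,y)$. By continuity
and~\eqref{eq:variational}, the infimum of the right side over $y$ is
$\rho(\alpha)$.

For the second part, take $\alpha=d(r)/r$ and $y=1/(d(r)+1)$. Both $y$ and
$\alpha y$ tend to zero, so $\Phi(\alpha,y)\to\frac12$.

All of these markets have identical items and regular bidders, which proves the
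final assertion of the theorem.
\end{proof}

\end{document}
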